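\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\PP{\mathcal{P}}
\def\1{\mathbf{1}}
\def\dH{\dim_{\mathcal{H}}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\hat{\widehat}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Regular pins and empty cones]{Distance sets with regular pins via empty cones and transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E,F$ be planar Borel sets with $\dH E>1$, $\dH E+\dH F>2$ and $\dH F=\dim_PF$. Bochen Liu proved that the distances from some point of $F$ to $E$ form a set of positive Lebesgue measure. We give a short self-contained proof. We pass to a nearly regular subset of $F$ of dimension less than $1$, and observe that most thin cones with vertex in this subset miss the rest of it. The theorem then follows from one $TT^*$ estimate, with no wave packets and no iteration over scales.
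\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Falconer distance conjecture and regular pins}

Falconer's problem \cite{Fal85} asks whether a Borel set in $\R^d$, $d\geq2$, of Hausdorff dimension greater than $d/2$ determines a set of distances of positive Lebesgue measure. In the pinned version, which goes back to Peres and Schlag \cite{PS00}, all distances are measured from one point $y$, so the set in question is
$$\Delta_y(E):=\{|x-y|:x\in E\}.$$

In the plane, Guth, Iosevich, Ou and Wang \cite{GIOW} found a pin $y\in E$ with $|\Delta_y(E)|>0$ whenever $\dH E>5/4$. Under regularity assumptions, Orponen \cite{Orp17}, Shmerkin \cite{Shm19} and Keleti--Shmerkin \cite{KS19} obtained distance sets of full dimension. Fiedler and Stull \cite{FS23} showed that, for two sets of dimension greater than $1$, regularity of the set of pins alone gives full dimension. The step from full dimension to positive measure was taken by Liu.

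\begin{thm}[Liu \cite{Liu26}]\label{thm-main}
Let $E,F\subset\R^2$ be Borel sets such that
$$\dH E>1,\qquad \dH E+\dH F>2,\qquad \dH F=\dim_PF.$$
Then $|\Delta_y(E)|>0$ for some $y\in F$. In particular one may take $F=E$ when $\dH E=\dim_PE>1$.
\end{thm}

Liu decomposes a measure on $E$ into wave packets and discards bad packets at many scales, in a way that depends on the pin. He then applies his $L^2$ identity \cite{Liu19} and proves a multi-scale Mizohata--Takeuchi-type estimate by iterating an $L^2$ ball inflation. Gan, Liu and Wu \cite{GLW26} combine ball inflation with branching functions. They recover the case $E=F$ and allow a substantial gap between the two dimensions. More recently, OpenAI \cite{OAI26} released a proof of the unpinned conjecture in all dimensions, which has been reworked by Inami--Li--Liang--Liu--Romero Acosta \cite{ILLLR26} and Burstein--Iosevich--Yavicoli \cite{BIY26}. These arguments also iterate over scales, and the unpinned statement does not include Theorem \ref{thm-main}.

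The purpose of this paper is to prove Theorem \ref{thm-main}, in its full range, without any of this machinery. The tools we take for granted are Frostman's lemma, basic Fourier analysis and Schur's test.

\subsection{Transversality and empty cones}

The gradients of $|x-y|^2$ and $|x-y'|^2$ are parallel exactly when $x$ lies on the line $l_{y,y'}$ through $y$ and $y'$. On a disc that avoids all such lines, different pins therefore produce almost orthogonal waves. The following estimate expresses this. It is in the spirit of the transversality method of Peres--Schlag \cite{PS00}, and its proof is the classical $TT^*$ argument of H\"ormander \cite{Hor73}.

\begin{prop}\label{prop-transversal}
Let $\nu$ be a Frostman measure of exponent $t\in(0,1)$ on $\R^2$, let $B$ be a disc of radius $\alpha\leq1$, and let $R\geq1$. Suppose $G$ is a Borel set such that $0<c_0\leq|x-y|\leq1$ for all $x\in2B$, $y\in G$, and
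\begin{equation}\label{no-line}
l_{y,y'}\cap3B=\emptyset\quad\text{whenever }y,y'\in G,\ |y-y'|\geq R^{-1}.
\end{equation}
Then, for every $g\in L^2(B)$,
$$\int_G\int_R^{4R}\Big|\int_Be^{-2\pi i\lambda|x-y|^2}g(x)\,dx\Big|^2d\lambda\,d\nu(y)\lesssim\alpha^{-2}R^{-t}\|g\|_2^2.$$
The implicit constant depends only on $t$, $c_0$ and the Frostman constant of $\nu$.
\end{prop}

An $s$-dimensional measure smoothed at scale $R^{-1}$ has squared $L^2$ norm $O(R^{2-s})$. So there is a power gain when $s+t>2$, and it survives the choice $\alpha=R^{-\delta}$ for small $\delta$.

Our main observation is that the very restrictive condition \eqref{no-line} can be arranged. Since $\dH E>1$, we can afford to replace $F$ by a nearly regular subset of dimension $t<1$. The points of this subset at distance about $\rho$ from a typical pin $y$ lie in about $\alpha^{-t}$ discs of radius $\alpha\rho$. Seen from $y$, they occupy a set of directions of measure about $\alpha^{1-t}$. There are only $O(\log R)$ dyadic values of $\rho\geq R^{-1}$, so most cones of aperture $\alpha$ with vertex $y$ contain \emph{no} pin outside $B(y,R^{-1})$. A radial projection estimate shows that most of $E$ lies in these empty cones.

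Several ingredients have precedents. Splitting a measure into a bad part, small in $L^1$, and a good part, controlled in $L^2$, is the strategy of \cite{GIOW}, and Liu \cite{Liu26} already used radial projections from the pins to discard bad directions. The radial projection estimate we need is a weak form of Orponen's theorem \cite{Orp19}; we include a direct proof. Counts like the one above are familiar from work on H\"older inverses of orthogonal projections of small sets, see Rossi--Shmerkin \cite{RS19} and Bara\'nski--Gutman--\'Spiewak \cite{BGS23}. Finally, we sum Littlewood--Paley pieces of the distance measure in $L^1$, as is done in \cite{BIY26,ILLLR26}.

\subsection*{Notation}
We write $X\lesssim Y$ for $X\leq CY$. The constant may depend on the fixed exponents and measures, but never on a scale or on a point. Lebesgue measure of $A\subset\R$ is $|A|$, and $\sigma$ is arc length on $S^1$. Discs $B(x,r)$ are closed, and $kB$ is the concentric dilate of $B$ by $k$. The $r$-covering number of $A$ is $N(A,r)$, always with $r\leq1$. We put
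$$\pi^y(x):=\frac{x-y}{|x-y|},\qquad q^y(x):=|x-y|^2,$$
and $q^y_*$ denotes push-forward under $q^y$; a function $f$ is identified with the measure $f\,dx$. The Fourier transform is $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$.

\subsection*{Organization}
Section \ref{sec-prelim} collects facts on Frostman measures and shows how to lower the dimension of the pins. Section \ref{sec-Good-Bad} defines the good and bad parts and bounds the bad one. Section \ref{sec-L2} proves Proposition \ref{prop-transversal} and bounds the good one. Theorem \ref{thm-main} is deduced in Section \ref{sec-proof-main}.

\section{Preliminaries}\label{sec-prelim}

By a \emph{Frostman measure of exponent $s$} we mean a compactly supported probability measure with $\mu(B(x,r))\lesssim r^s$ for all $x$ and $r>0$. Frostman's lemma \cite[Theorem 8.8]{Mat95} provides one with support in a Borel set $E$ whenever $0<s<\dH E$. About packing dimension we need only its definition \cite[Chapter 5]{Mat95}: if $\dim_PF<b$, then $F$ is covered by countably many bounded sets $F_i$ with $N(F_i,r)\leq C_ir^{-b}$. These sets may be taken closed.

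If $\nu$ is Frostman of exponent $t<1$, summing over dyadic annuli gives
\begin{equation}\label{nu-bound}
\int\frac{d\nu(y')}{1+M|y-y'|}\lesssim\sum_{j\geq0}2^{-j}(2^j/M)^t\lesssim M^{-t},\qquad y\in\R^2,\ M\geq1.
\end{equation}
Fix a smooth $\phi\geq0$ supported in $B(0,1)$ with $\int\phi=1$, and let $\phi_r(x):=r^{-2}\phi(x/r)$. If $\mu$ is Frostman of exponent $s$ on $\R^2$, then
\begin{equation}\label{mu-bound}
\|\mu*\phi_r\|_2^2\leq\|\mu*\phi_r\|_\infty\lesssim r^{s-2},\qquad\int_{|\xi|\leq M}|\hat\mu(\xi)|^2\,d\xi\lesssim M^{2-s}.
\end{equation}
The second bound follows from the first by Plancherel, with $r$ a small multiple of $1/M$.

The next lemma scales down the Frostman exponent and the covering exponent by essentially the same factor. We parametrize the support by mass, a device used by Keleti, M\'ath\'e and Zindulka \cite{KMZ14}, and restrict the parameter to a generic translate of a Cantor set.

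\begin{lem}\label{lem-thin}
Let $\nu_0$ be a Frostman measure of exponent $a>0$ on $\R^2$ with $N(\supp\nu_0,r)\lesssim r^{-b}$. Let $0<\beta<1$ and $b'>\beta b$. Then there is a Frostman measure $\nu$ of exponent $\beta a$ with $\supp\nu\subset\supp\nu_0$ and $N(\supp\nu,r)\lesssim r^{-b'}$.
\end{lem}

\begin{proof}
We may assume $\supp\nu_0\subset[0,1)^2$. Let $\D_n$ be the family of half-open dyadic squares of side $2^{-n}$ and positive $\nu_0$-measure, so that $\#\D_n\lesssim2^{nb}$. Starting from $[0,1)$, assign to each such square $Q$ a half-open interval $I_Q$ of length $\nu_0(Q)$, so that the intervals of the children of $Q$ partition $I_Q$. For $u\in[0,1)$, the closures of the squares with $u\in I_Q$ shrink to a point $\Psi(u)\in\supp\nu_0$. The map $\Psi$ is Borel and $\Psi(I_Q)\subset\overline Q$.

Let $C\subset[0,1/2]$ be a self-similar Cantor set of dimension $\beta$, with natural probability measure $m$. For every interval $I$ of length at most $1$ we have $m(I)\lesssim|I|^\beta$. Also $|I-C|\lesssim|I|^{1-\beta}$, since $C$ is covered by $O(|I|^{-\beta})$ intervals of length $|I|$. For $z\in(0,1/2)$, let $\nu_z$ be the image of $m$ under $u\mapsto\Psi(u+z)$.

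A disc of radius $2^{-n}$ meets $\overline Q$ for $O(1)$ squares $Q\in\D_n$. Its $\nu_z$-measure is therefore $\lesssim\max_{Q\in\D_n}|I_Q|^\beta\lesssim2^{-n\beta a}$, and $\nu_z$ is Frostman of exponent $\beta a$.

The support of $\nu_z$ is covered by the closures of those $Q\in\D_n$ for which $z\in I_Q-C$. Call their number $N_n(z)$. By H\"older's inequality and $\sum_{Q\in\D_n}|I_Q|=1$,
$$\int_0^{1/2}N_n(z)\,dz\lesssim\sum_{Q\in\D_n}|I_Q|^{1-\beta}\leq(\#\D_n)^\beta\lesssim2^{n\beta b}.$$
Hence $\sum_n2^{-nb'}N_n(z)<\infty$ for almost every $z$. Take $\nu=\nu_z$ for one such $z$.
\end{proof}

\section{A Good-Bad decomposition in physical space}\label{sec-Good-Bad}

\subsection{The decomposition}\label{subsec-setup}
In this section and in Section \ref{subsec-good}, we fix exponents $1<s<2$ and $2-s<t<1$, and define the positive numbers
\begin{equation}\label{parameters}
\gamma:=\frac{s+t-2}{2},\qquad\delta:=\frac\gamma4,\qquad\epsilon:=\frac{(1-t)\delta}{3}.
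\end{equation}
We also fix Frostman measures $\mu,\nu$ of exponents $s,t$, with disjoint supports in $B(0,1/4)$, such that $K:=\supp\nu$ satisfies
\begin{equation}\label{covering}
N(K,r)\lesssim r^{-t-\epsilon}.
\end{equation}

For a large power of two $R$, put
$$\alpha:=R^{-\delta},\qquad f:=\mu*\phi_{\alpha/R}.$$
Tile the plane by half-open squares of side $\alpha$, and let $\PP$ consist of those that meet $\supp f$. Then $\#\PP\lesssim\alpha^{-2}$. For $P\in\PP$, let $B_P\supset\overline P$ be the concentric disc of radius $\alpha$. With $c_0:=\frac12\dist(\supp\mu,K)$ and $R$ large enough,
\begin{equation}\label{separated}
c_0\leq|x-y|\leq1\qquad\text{for all }P\in\PP,\ x\in3B_P,\ y\in K.
\end{equation}

Call a pin $y\in K$ \emph{bad for $P$} if there is $y'\in K$ such that
$$|y-y'|\geq R^{-1}\quad\text{and}\quad l_{y,y'}\cap3B_P\neq\emptyset.$$
The bad pins form a compact set. Let $G_P$ be its complement in $K$. For each $y\in K$ we split $f=f_{good,y}+f_{bad,y}$, where
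$$f_{good,y}:=\sum_{P:\,y\in G_P}f\1_P,\qquad f_{bad,y}:=\sum_{P:\,y\notin G_P}f\1_P.$$

\subsection{$L^1$ estimate of the bad part}

\begin{prop}\label{prop-bad}
We have $\int\|f_{bad,y}\|_1\,d\nu(y)\lesssim R^{-\gamma\epsilon/2}$.
\end{prop}

The directions in which pins see their bad squares form the compact set
$$A:=\bigcup_{P\in\PP}\big\{(y,\pi^y(x)):y\in K\setminus G_P,\ x\in\overline P\big\}\subset K\times S^1.$$
We first show that $A$ is small. This is the only use of \eqref{covering}.

\begin{lem}[Most cones are empty]\label{lem-cones}
We have $(\nu\times\sigma)(A)\lesssim R^{-\epsilon}$.
\end{lem}

\begin{proof}
For each dyadic $\rho\in[R^{-1},1]$, cover $K$ by discs $B(z,\alpha\rho)$, $z\in Z_\rho$, where $\#Z_\rho\lesssim(\alpha\rho)^{-t-\epsilon}$.

Suppose $y$ is bad for $P$ because of $y'$, and let $x\in\overline P$. Then $\dist(x,l_{y,y'})\leq4\alpha$, so by \eqref{separated} the direction $\pi^y(x)$ is within $O(\alpha)$ of one of $\pm\pi^y(y')$. Choose $\rho$ with $\rho\leq|y-y'|<2\rho$, and $z\in Z_\rho$ with $|z-y'|\leq\alpha\rho$. Then $0<|z-y|\leq3\rho$ and $|\pi^y(z)-\pi^y(y')|\leq2\alpha$.

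Thus $\{e:(y,e)\in A\}$ is covered by arcs of length $O(\alpha)$, two for each pair $(\rho,z)$ with $z\in Z_\rho$ and $y\in B(z,3\rho)$. Integrating in $y$,
$$(\nu\times\sigma)(A)\lesssim\alpha\sum_\rho\sum_{z\in Z_\rho}\nu(B(z,3\rho))\lesssim\alpha\sum_\rho(\alpha\rho)^{-t-\epsilon}\rho^t\lesssim\alpha^{1-t-\epsilon}R^\epsilon.$$
This is at most $R^{-\epsilon}$, since $\alpha^{1-t}=R^{-3\epsilon}$ and $\alpha^{-\epsilon}\leq R^\epsilon$.
\end{proof}

Next, a small set of directions carries little mass. This is the weak form of Orponen's theorem \cite{Orp19} mentioned earlier. The computation is of the kind used for Falconer's exceptional set estimate \cite{Fal82}.

\begin{lem}\label{lem-radial}
For every $L\geq1$,
$$\iint\1_A(y,\pi^y(x))f(x)\,dx\,d\nu(y)\lesssim L\cdot(\nu\times\sigma)(A)+L^{-\gamma}.$$
\end{lem}

\begin{proof}
Use polar coordinates about $y$. Since $|x-y|\leq1$, the left side is at most $\int_AX\,d(\nu\times\sigma)$, where
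$$X(y,e):=\int_\R f(y+ue)\,du=\int_\R\hat f(\lambda e^\perp)\exp(2\pi i\lambda\,y\cdot e^\perp)\,d\lambda.$$
Here $e^\perp$ is $e$ rotated by a right angle, and the equality is Fourier inversion for the projection of $f$ to the line spanned by $e^\perp$. As $|\hat f|\leq|\hat\mu|\leq1$, the range $|\lambda|\leq L$ contributes at most $2L$ to $X$. Let $X_M$ be the contribution of $M<|\lambda|\leq2M$. It suffices to prove
\begin{equation}\label{X-M}
\|X_M\|_{L^1(\nu\times\sigma)}\lesssim M^{-\gamma}
\end{equation}
and to sum over $M=L,2L,4L,\dots$.

Write $|X_M|=hX_M$ with $h$ Borel and $|h|=1$, and set
$$H(\lambda,e):=\int h(y,e)\exp(2\pi i\lambda\,y\cdot e^\perp)\,d\nu(y).$$
Then
$$\|X_M\|_{L^1(\nu\times\sigma)}=\int_{S^1}\int_{M<|\lambda|\leq2M}\hat f(\lambda e^\perp)H(\lambda,e)\,d\lambda\,d\sigma(e).$$
By polar coordinates and \eqref{mu-bound},
$$\int_{S^1}\int_{M<|\lambda|\leq2M}|\hat f(\lambda e^\perp)|^2\,d\lambda\,d\sigma(e)\lesssim M^{-1}\int_{|\xi|\leq2M}|\hat\mu|^2\lesssim M^{1-s}.$$
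For $H$, insert the weight $\exp(-\pi\lambda^2/M^2)$, expand the square and integrate over $\lambda\in\R$. Together with \eqref{nu-bound} this gives
\begin{align*}
\int_{S^1}\int_{|\lambda|\leq2M}|H|^2\,d\lambda\,d\sigma
&\lesssim\iiint M\exp\big(-\pi M^2((y-y')\cdot e^\perp)^2\big)\,d\sigma(e)\,d\nu(y)\,d\nu(y')\\
&\lesssim\iint\frac{M\,d\nu(y)\,d\nu(y')}{1+M|y-y'|}\lesssim M^{1-t}.
\end{align*}
Cauchy--Schwarz now yields the bound $M^{(2-s-t)/2}$, which is \eqref{X-M}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-bad}]
By the definition of $A$ we have $0\leq f_{bad,y}(x)\leq\1_A(y,\pi^y(x))f(x)$. Apply Lemma \ref{lem-radial} with $L=R^{\epsilon/2}$, then Lemma \ref{lem-cones}, and note that $\gamma<1$.
\end{proof}

\section{Transversal $L^2$ estimates}\label{sec-L2}

\subsection{Proof of Proposition \ref{prop-transversal}}
Identify $\R^2$ with $\mathbb C$ and let $\bar\partial:=\frac12(\partial_1+i\partial_2)$. Rescale a fixed bump function to get a smooth $\eta$ with $\1_B\leq\eta\leq\1_{2B}$ and $\|\bar\partial^2\eta\|_1\lesssim1$. It is enough to show that
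$$Tg(y,\lambda):=\int e^{-2\pi i\lambda|x-y|^2}g(x)\eta(x)\,dx,$$
as an operator from $L^2(\eta\,dx)$ to $L^2(G\times[R,4R],d\nu\,d\lambda)$, satisfies $\|TT^*\|\lesssim\alpha^{-2}R^{-t}$. The kernel of $TT^*$ is
$$k(y,\lambda;y',\lambda')=\int e^{-2\pi i\Phi(x)}\eta(x)\,dx,\qquad\Phi(x):=\lambda|x-y|^2-\lambda'|x-y'|^2.$$
The function
$$w(x):=\bar\partial\Phi(x)=(\lambda-\lambda')(x-y)+\lambda'(y'-y)$$
is holomorphic in $x$. So, wherever $w\neq0$,
$$e^{-2\pi i\Phi}=\bar\partial^2\big((2\pi iw)^{-2}e^{-2\pi i\Phi}\big).$$
Let $W:=\min_{2B}|w|$. If $W>1$, two integrations by parts give $|k|\leq W^{-2}\|\bar\partial^2\eta\|_1$. If $W\leq1$, we use $|k|\leq\|\eta\|_1\lesssim1$. In both cases
\begin{equation}\label{kernel}
|k|\lesssim(1+W)^{-2}.
\end{equation}

We claim that
\begin{equation}\label{gradient}
1+W\gtrsim\alpha\big(1+|\lambda-\lambda'|+R|y-y'|\big).
\end{equation}
Let $x\in2B$. If $|y-y'|<R^{-1}$, then $|w(x)|\geq c_0|\lambda-\lambda'|-4$, and \eqref{gradient} follows. Otherwise \eqref{no-line} gives
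$$|\det(x-y,y'-y)|=|y-y'|\dist(x,l_{y,y'})\geq\alpha|y-y'|.$$
Taking the determinant of $w(x)$ with $y'-y$, we get $|w(x)|\geq\alpha|\lambda-\lambda'|$. Taking it with $x-y$, which has length at most $1$, we get $|w(x)|\geq\alpha R|y-y'|$. This proves \eqref{gradient}.

By \eqref{kernel}, \eqref{gradient} and \eqref{nu-bound}, uniformly in $(y,\lambda)$,
$$\int_G\int_R^{4R}|k|\,d\lambda'\,d\nu(y')\lesssim\alpha^{-2}\int\frac{d\nu(y')}{1+R|y-y'|}\lesssim\alpha^{-2}R^{-t}.$$
Since $|k|$ is symmetric, Schur's test finishes the proof.\qed

\subsection{$L^2$ estimate of the good part}\label{subsec-good}
We return to the setting of Section \ref{subsec-setup}. Fix a Schwartz function $\chi$ on $\R$ with $\hat\chi=1$ on $[-1,1]$ and $\supp\hat\chi\subset[-2,2]$. Put
$$\chi_R(u):=R\chi(Ru),\qquad\psi_R:=\chi_{2R}-\chi_R.$$
Then $\|\psi_R\|_1\lesssim1$, $\|\psi_R'\|_1\lesssim R$, and $\hat{\psi_R}$ is supported in $\{R\leq|\lambda|\leq4R\}$.

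\begin{prop}\label{prop-good}
We have $\big(\int\|\psi_R*q^y_*f_{good,y}\|_2^2\,d\nu(y)\big)^{1/2}\lesssim R^{-\delta}$.
\end{prop}

\begin{proof}
The Fourier transform of $q^y_*(f\1_P)$ at $\lambda$ is $\int_Pe^{-2\pi i\lambda|x-y|^2}f(x)\,dx$, and its modulus is even in $\lambda$. By \eqref{separated} and the definition of $G_P$, Proposition \ref{prop-transversal} applies to $B_P$ and $G_P$. With Plancherel it gives
$$\Big(\int_{G_P}\|\psi_R*q^y_*(f\1_P)\|_2^2\,d\nu(y)\Big)^{1/2}\lesssim\alpha^{-1}R^{-t/2}\|f\1_P\|_2.$$
By Cauchy--Schwarz and \eqref{mu-bound},
$$\sum_{P\in\PP}\|f\1_P\|_2\lesssim\alpha^{-1}\|f\|_2\lesssim\alpha^{-1}(R/\alpha)^{1-s/2}\leq\alpha^{-2}R^{1-s/2}.$$
The triangle inequality over $P$ now gives the bound $\alpha^{-3}R^{-\gamma}=R^{-\delta}$.
\end{proof}

\section{Proof of the main Theorem}\label{sec-proof-main}

{\bf Step 1. Choice of measures.} The hypotheses give $2-\dH E<\min\{1,\dH F\}$. So we can choose $s,t$ with
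$$1<s<\dH E,\qquad2-s<t<\min\{1,\dH F\}.$$
Define $\gamma,\delta,\epsilon$ by \eqref{parameters}. Since $\dH F=\dim_PF$, there are $a,b$ with
$$t<a<\dH F,\qquad\dim_PF<b,\qquad tb/a<t+\epsilon.$$

Take Frostman measures $\mu$ on $E$ and $\nu_0$ on $F$ of exponents $s$ and $a$. Among countably many closed sets $F_i$ that cover $F$ and satisfy $N(F_i,r)\leq C_ir^{-b}$, one has positive $\nu_0$-measure. Restrict $\nu_0$ to it and normalize. Lemma \ref{lem-thin}, with $\beta=t/a$ and $b'=t+\epsilon$, then gives a Frostman measure $\nu$ of exponent $t$ whose support lies in $F$ and satisfies \eqref{covering}.

As $\mu$ has no atoms, there are distinct points $x_0\in\supp\mu$ and $y_0\in\supp\nu$. Restrict $\mu$ and $\nu$ to disjoint discs centered at these points and normalize. After a similarity of the plane, we are in the setting of Section \ref{subsec-setup}.

\medskip
{\bf Step 2. One frequency.} Let $R$ be a large power of two, and let $\alpha,f$ be as in Section \ref{subsec-setup}. For $y\in K$, moving $x\in\supp\mu$ by at most $\alpha/R$ changes $q^y(x)$ by at most $2\alpha/R$. Since $f$ is an average of such translates of $\mu$,
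$$\|\psi_R*q^y_*\mu-\psi_R*q^y_*f\|_1\leq\frac{2\alpha}R\|\psi_R'\|_1\lesssim R^{-\delta}.$$
Let $J:=(-1,2)$. Splitting $f$ and using Cauchy--Schwarz on $J$, we obtain
$$\|\psi_R*q^y_*\mu\|_{L^1(J)}\lesssim R^{-\delta}+\|f_{bad,y}\|_1+\|\psi_R*q^y_*f_{good,y}\|_2.$$
By Propositions \ref{prop-bad} and \ref{prop-good},
\begin{equation}\label{one-frequency}
\int\|\psi_R*q^y_*\mu\|_{L^1(J)}\,d\nu(y)\lesssim R^{-\delta}+R^{-\gamma\epsilon/2}.
\end{equation}

\medskip
{\bf Step 3. Summation.} The bound \eqref{one-frequency} is summable over $R=2^n$, and $\psi_R=\chi_{2R}-\chi_R$. So for $\nu$-almost every $y$ the sequence $\chi_{2^n}*q^y_*\mu$ converges in $L^1(J)$. It also converges in the sense of distributions to $q^y_*\mu$, a probability measure supported in $[0,1]\subset J$. This measure is therefore absolutely continuous, and the compact set $q^y(\supp\mu)$ has positive Lebesgue measure. That set is the image of $\Delta_y(\supp\mu)\subset[0,1]$ under the Lipschitz map $u\mapsto u^2$. Hence
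$$|\Delta_y(E)|\geq|\Delta_y(\supp\mu)|>0$$
for $\nu$-almost every $y$. Since $\supp\nu\subset F$, Theorem \ref{thm-main} follows.\qed

\end{document}
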